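\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{remark}{Remark}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Closed sets and trace definability in real closed fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that an expansion of the real field is locally trace definable in a real closed field. We prove that all of its closed definable sets are semialgebraic. Hence no real closed field trace defines a proper o-minimal expansion of the real field, such as the real exponential field. In combinatorial terms, we obtain explicit o-minimal graphs that are not semialgebraic in any dimension, however their vertices are relabelled.
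\end{abstract}

\maketitle

\section{Introduction}

In this note we settle which o-minimal expansions of the real field can be trace defined in a real closed field. The question belongs to Walsberg's classification of theories up to trace equivalence \cite{W0,W1,W2,W3}. The reader should know the basics of real closed fields, convex valuations and Baire category. Some Fourier analysis enters at one point.

A structure $\mathcal R$ with universe $R$ is \emph{locally trace definable} in a field $F$ if every definable subset of every $R^l$ is the preimage of an $F$-definable set under some map $\tau\colon R\to F^m$, applied to each coordinate. It is \emph{trace definable} in $F$ if one $\tau$ serves for all definable sets. Parameters are allowed, and no regularity is asked of $\tau$. We prove the following.

\begin{thm}\label{thm:main}
Let $\mathcal R$ be an expansion of $(\R,+,\cdot)$ that is locally trace definable in a real closed field. Then every closed set definable in $\mathcal R$ is semialgebraic. If $\mathcal R$ is o-minimal, then every set definable in $\mathcal R$ is semialgebraic.
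\end{thm}

Interpretations yield trace definitions, but trace definability is far more generous. By \cite[Section~6]{W3}, real closed fields locally trace define dense pairs of real closed fields, tame pairs, and the ordered differential field of transseries. The dense pair formed by $\R$ and the real algebraic numbers shows that the word ``closed'' cannot be dropped from Theorem~\ref{thm:main}. To our knowledge, the question was open even for the real exponential field $\R_{\exp}$, which is o-minimal by \cite{Wilkie}. It also has a combinatorial meaning. Theorems on semialgebraic graphs \cite{APPRS} have been extended to graphs definable in o-minimal structures \cite{Basu,CS}, and one would like to know which of these graphs are really new.

The work lies in a statement about a single graph. Say that $\Gamma\subseteq X\times Y$ is \emph{similar to a semialgebraic graph} if there are a real closed field $F$, a semialgebraic set $\Delta\subseteq F^m\times F^m$ and arbitrary maps $\varphi_0\colon X\to F^m$, $\varphi_1\colon Y\to F^m$ such that
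\[
(x,y)\in\Gamma\iff(\varphi_0(x),\varphi_1(y))\in\Delta .
\]
By compactness, this means that the finite induced subgraphs of $\Gamma$ are semialgebraic over $\R$, with bounded dimension and complexity. For $S\subseteq\R^n$ put
\[
\Gamma_S=\{((s,z),(a,b))\in(\R\times\R^n)\times(\R^n\times\R^n): z-sa-b\in S\}.
\]
Recall that $S$ is \emph{regular open} if it is the interior of its closure.

\begin{thm}\label{thm:graph}
Let $S\subseteq\R^n$ be regular open, and suppose that $\Gamma_S$ is similar to a semialgebraic graph. Then every point of $\R^n$ has a neighbourhood in which $\partial S$ is contained in the zero set of a non-zero polynomial. If $S$ is bounded, then $S$ is semialgebraic.
\end{thm}

The shape of $\Gamma_S$ matters, because substitutions can absorb transcendental functions. For instance, $z-b>e^{s-a}$ becomes a polynomial inequality in the variables $z,e^s$ and $b,e^{-a}$. What prevents this for $\Gamma_S$ is that $z-sa-b=0$ is the incidence relation between points and lines. Taking for $S$ the region above the graph of the exponential function, Theorem~\ref{thm:graph} gives a concrete example.

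\begin{thm}\label{thm:exp}
The graph on $\R^3\times\R^4$ defined by
\[
z_2-sa_2-b_2>\exp(z_1-sa_1-b_1)
\]
is not similar to a semialgebraic graph.
\end{thm}

This graph has the same finite induced subgraphs in all models of the theory of $\R_{\exp}$. It follows, for example, that the differential field of transseries interprets no such model.

The plan of the proof resembles that of Schilhan \cite{Schilhan}, from whom we take the word ``similar''. To compute transcendence degrees over mutually generic extensions, he compares functions of two variables up to a substitution in each variable. Genericity provides continuous substitutions on a perfect rectangle, and a dimension count on finite grids shows that they cannot exist. Our versions of these two steps are Propositions~\ref{prop:canon} and~\ref{prop:algebraic}. Both need new arguments, since we are given inequalities rather than equations, in a field that may have infinitesimals. Generic points bring the substitutions down to continuous real ones. Finite dimensionality then lets finitely many points and lines control them, which forces the part that matters to be rational.

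Section~2 collects notation and standard tools. Section~3 treats continuous substitutions. In Section~4 we reduce arbitrary substitutions to continuous ones and prove Theorems~\ref{thm:graph} and~\ref{thm:main}.

\section{Preliminaries}

Fix $n\geq1$, and let $X=\R\times\R^n$ and $Y=\R^n\times\R^n$. For $x=(s,z)\in X$ and $y=(a,b)\in Y$ put $p(x,y)=z-sa-b$. We identify $y$ with the line $\{(s,b+sa):s\in\R\}$, so that $x\in y$ means $p(x,y)=0$. Let $x^*$ be the set of lines through $x$, and let $Z=\{(x,y):x\in y\}$. In suitable coordinates, each of the maps $Z\to X$ and $Z\to Y$ is the projection from a product. So both are open, and the Kuratowski--Ulam theorem applies to them.

\begin{definition}
A \emph{box} is a pair $(A,B)$ of non-empty open sets $A\subseteq X$, $B\subseteq Y$ such that every point of $A$ lies on a line of $B$ and every line of $B$ meets $A$. A \emph{rectangle} in this box is a product $D\times E$, where $D$ is a dense subset of $A$ and $E$ is a dense subset of $B$. A \emph{subrectangle} is a rectangle $D'\times E'\subseteq D\times E$ in a sub-box $(A',B')$, where $A'\subseteq A$ and $B'\subseteq B$.
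\end{definition}

Any two open sets containing an incident pair can be shrunk to a box. Every non-empty open subset of one side of a box is a side of a sub-box.

We take comeagre sets to be $G_\delta$, and we discard meagre sets whenever convenient. This amounts to using only points that are Cohen generic over a countable model containing the data. In this way any map with the Baire property into a separable metrizable space becomes continuous. Likewise, countably many relatively closed subsets of a comeagre set become relatively open once their boundaries are discarded.

Over any real closed field, $\ip{\cdot}{\cdot}$ and $\|\cdot\|$ denote the standard inner product and norm. Let $K\subseteq K^*$ be real closed and $c\in K_{>0}$. We call $u\in(K^*)^d$ \emph{$c$-round} (over $K$) if
\[
|\ip uw|>\|u\|\,\|w\|/c\qquad\text{for all non-zero }w\in K^d .
\]
The next lemma is a volume argument of the kind behind John's ellipsoid and Forster's transformation \cite{Forster}.

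\begin{lemma}\label{lem:round}
Let $d\geq2$ and let $u\in(K^*)^d$ be non-zero. The set $I$ of those $c$ for which $gu$ is $c$-round for some $g\in\GL_d(K)$ is upward closed, contains no integer, and is closed under square roots.
\end{lemma}

\begin{proof}
Upward closure is clear. Let $m$ be a positive integer and $u'=gu$. We may assume that $|u'_1|\leq|u'_2|$. Choose an integer $j$ with $|u'_1-ju'_2/m|\leq|u'_2|/m$. Then $w=(1,-j/m,0,\dots,0)$ shows that $u'$ is not $m$-round.

Now suppose that $gu$ is $c^2$-round, so that $c$ is infinite, and assume that $c\notin I$. Put $\vol(h)=|\det h|/\|hu\|^d$ for $h\in\GL_d(K)$. By roundness, each row of $h$ has length at most $c^2\|hgu\|/\|gu\|$. Hadamard's inequality gives
\[
\vol(hg)\leq c^{2d}\vol(g)\qquad\text{for all }h .
\]
On the other hand, $hu$ is never $c$-round. After multiplying $h$ by an orthogonal matrix, we therefore have $|(hu)_1|\leq\|hu\|/c$. Multiplying the first row of $h$ by $c$ now increases $\vol(h)$ by a factor of at least $2^{-d/2}c\geq\sqrt c$. Starting from $g$ and doing this $4d+1$ times contradicts the bound above.
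\end{proof}

For a countable real closed field $k$, let $\hat k$ be its completion by Cauchy sequences. It is real closed, and Polish in the order topology. If $k$ is archimedean, then $\hat k=\R$. Otherwise $\hat k$ is totally disconnected. We need the usual equivalence of norms in the following form.

\begin{lemma}\label{lem:norm}
Let $F\supseteq\hat k$ be a real closed field in which $k$ is cofinal. Let $u^1,\dots,u^r\in F^d$, and put $\sigma(w)=\max_j|\ip{u^j}w|$. If $\sigma$ vanishes only at $0$ on a subspace $W\subseteq\hat k^d$, then there is $\varepsilon\in k_{>0}$ with $\sigma(w)\geq\varepsilon\|w\|$ on $W$.
\end{lemma}

\begin{proof}
Use induction on $\dim W$, and fix a basis of $W$. If the claim fails, there are $w_m\in W$ with $\sigma(w_m)\to0$ whose largest coordinate in absolute value equals $1$. We may assume that this is always the same coordinate. The differences $w_m-w_{m'}$ lie in a proper subspace of $W$, so by induction $(w_m)$ is a Cauchy sequence. Its limit is a non-zero vector on which $\sigma$ vanishes.
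\end{proof}

We identify a subspace of $\hat k^d$ with the matrix of the orthogonal projection onto it. The subspaces then form a Polish space, and a map into this space is called smooth or rational if the matrix entries are. The kernel of a sum of projection matrices is the orthogonal complement of the span of the corresponding subspaces. If $P$ is symmetric and the columns of $C$ are a maximal independent set of columns of $P$, then
\begin{equation}\label{eq:kernel}
\ker P=\mathrm{Id}-C(C^TC)^{-1}C^T .
\end{equation}
So among symmetric matrices of a fixed rank, $\ker P$ is locally a rational function of $P$.

A real function on $X$ has \emph{regularity $t$} if it lies locally in the $L^2$-Sobolev space of order $t$. For functions on $Y$ we count only regularity in $b$: after a smooth cutoff, the Sobolev norm of $g(a,\cdot)$ must be square integrable in $a$. The first two parts of the next lemma are standard facts about the X-ray transform (see \cite[Section~II.5]{Natterer}), and we recall why they hold.

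\begin{lemma}\label{lem:xray}
Let $f$ on $X$ and $g$ on $Y$ be continuous, compactly supported and of regularity $t\geq0$.
\begin{enumerate}
\item $\mathcal Xf(a,b)=\int f(s,b+sa)\,ds$ has regularity $t+\frac12$.
\item $\mathcal X^*g(s,z)=\int g(a,z-sa)\,da$ has regularity $t+\frac12$.
\item On $X$ or on $Y$, a smooth function of finitely many continuous functions of regularity $t$ has regularity $t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\eta$ be the variable dual to $b$ or $z$. The frequencies $|\eta|\leq1$ contribute smooth functions, so we consider $|\eta|\geq1$.

The Fourier transform of $\mathcal Xf$ in $b$ is $\hat f(-a\cdot\eta,\eta)$. Over a bounded set of $a$ we have
\[
\int|\hat f(-a\cdot\eta,\eta)|^2\,da\leq C|\eta|^{-1}\int|\hat f(\theta,\eta)|^2\,d\theta,
\]
which gives (1).

Let $\tilde g$ be the Fourier transform of $g$ in $b$. The Fourier transform of $\mathcal X^*g$ in $z$ is $\int\tilde g(a,\eta)e^{-isa\cdot\eta}\,da$. As a function of $s$, this is the Fourier transform of the image $\rho_\eta$ of $\tilde g(a,\eta)\,da$ under $a\mapsto a\cdot\eta$. Now $\rho_\eta$ is supported in $[-C|\eta|,C|\eta|]$, and Cauchy--Schwarz gives $\|\rho_\eta\|_2^2\leq C|\eta|^{-1}\|\tilde g(\cdot,\eta)\|_2^2$. This gives (2).

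Part (3) is trivial for $t=0$. For $t>0$ it follows from Moser's estimate \cite[Section~3.1]{Taylor}: if $\Phi$ is smooth and $\Phi(0)=0$, the Sobolev norm of $\Phi(f)$ is at most a constant times that of $f$, where the constant depends only on $\Phi$, $t$ and $\|f\|_\infty$. On $Y$ we apply this for each $a$.
\end{proof}

Finally, separately rational functions are rational (compare \cite{Palais}). Call a continuous function $f$ \emph{rational of degree at most $m$} if $Qf=P$ for polynomials $P$ and $Q\neq0$ of degree at most $m$.

\begin{lemma}\label{lem:separate}
Let $f$ be a continuous real function on a product $U\times V$ of open balls. Suppose that all sections $f(\cdot,w)$ and $f(z,\cdot)$ are rational of degree at most $m$. Then $f$ is rational on a non-empty open set.
\end{lemma}

\begin{proof}
Let $\psi_1,\dots,\psi_l$ list the functions $z^\alpha$ and $z^\alpha f(z,w)$ with $|\alpha|\leq m$. For each $w$, the functions $\psi_i(\cdot,w)$ are linearly dependent. Let $r<l$ be their largest rank as $w$ varies. After reordering, there are $z_1,\dots,z_r\in U$ with $\det(\psi_i(z_j,w))_{i,j\leq r}\neq0$ for all $w$ in a non-empty open set. For such $w$, the determinant formed from $\psi_1,\dots,\psi_{r+1}$ at $z_1,\dots,z_r,z$ vanishes for every $z$. Expanding it gives a non-trivial relation $\sum_i c_i(w)\psi_i(z,w)=0$ with $c_i$ rational. The monomials $z^\alpha$ are independent, so $f$ occurs in this relation and we can solve for it.
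\end{proof}

\section{Continuous substitutions}

We study inner products $\ip{u(x)}{v(y)}$ that vanish whenever $x\in y$. The maps $u$ and $v$ themselves need not be regular, since we may multiply them by arbitrary functions. Regularity appears once their values are enlarged to subspaces.

\begin{definition}
An \emph{orthogonal pair} on a box $(A,B)$ consists of continuous maps $M$ and $N$, defined on comeagre sets $G\subseteq A$ and $H\subseteq B$, such that:
\begin{enumerate}
\item the values of $M$ and $N$ are subspaces of $\hat k^d$, and $\dim M$ and $\dim N$ are constant;
\item $M(x)\perp N(y)$ whenever $x\in G$, $y\in H$ and $x\in y$.
\end{enumerate}
An \emph{enlargement} of $(M,N)$ is an orthogonal pair $(M',N')$ on a sub-box such that $M\subseteq M'$ and $N\subseteq N'$ on comeagre subsets of its sides.
\end{definition}

The next proof passes from the Baire property to continuity and then to smoothness, as is customary for functional equations \cite{Jarai}.

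\begin{lemma}\label{lem:regular}
Every orthogonal pair has an enlargement $(M,N)$ that is defined on the whole of its box. If $\hat k=\R$, we can also make $M$ of class $C^d$.
\end{lemma}

\begin{proof}
Pass to an enlargement for which $\dim M+\dim N$ is maximal. For $y\in H$, let $L(y)\subseteq N(y)^\perp$ be the span of the spaces $M(x)$ with $x\in G\cap y$. It is the largest among the spans of at most $d$ of them. So preimages of open sets under $L$ are Boolean combinations of analytic sets, and $L$ has the Baire property. If $L$ differed from $N^\perp$ on a non-meagre set, then $(M,L^\perp)$, restricted to a sub-box, would contradict maximality. The same holds with points and lines exchanged. After discarding meagre sets, we thus have
\begin{equation}\label{eq:span}
N(y)^\perp=\sum_{x\in G\cap y}M(x),\qquad M(x)^\perp=\sum_{y\in H\cap x^*}N(y)
\end{equation}
for all $y\in H$ and $x\in G$, respectively. Applying the Kuratowski--Ulam theorem countably often, we arrange that $G\cap y$ is dense in $A\cap y$ for all $y\in H$, and that $H\cap x^*$ is dense in $B\cap x^*$ for all $x\in G$. By continuity, this does not change the sums in \eqref{eq:span}.

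Call $x\in A$ \emph{good} if $M(x')$ has a limit as $x'\to x$ in $G$, and write $M(x)$ for that limit. Define good lines and extend $N$ in the same way. The extended maps are continuous. They are orthogonal on incident pairs, because $Z\cap(G\times H)$ is dense in $Z\cap(A\times B)$.

\smallskip\noindent\emph{Claim. For each $y_0\in H$ there are finitely many open sets $U_j\subseteq A$, all meeting $y_0$, such that every line of $B$ containing a good point of each $U_j$ is good. The dual statement holds for each $x_0\in G$.}
\smallskip

Let $e=d-\dim N$. Choose finitely many $x_j\in G\cap y_0$ such that the $M(x_j)$ span $N(y_0)^\perp$. Take neighbourhoods $U_j$ of the $x_j$ so small that the matrix $P=\sum_jM(x_j')$ has rank at least $e$ for all good points $x_j'\in U_j$. Suppose that $y\in B$ contains such points $x_j'$, and let $y_m\to y$ with $y_m\in H$. Choose $x_{j,m}\in G\cap y_m$ converging to $x_j'$. The matrices $P_m=\sum_jM(x_{j,m})$ converge to $P$, and $\ker P_m\supseteq N(y_m)$. So $P$, and $P_m$ for large $m$, have rank exactly $e$. By \eqref{eq:kernel}, $N(y_m)=\ker P_m\to\ker P$. The dual statement has the same proof, and its open sets $V_j\subseteq B$ are arbitrarily small neighbourhoods of lines $y_j\in H\cap x_0^*$. This proves the claim.

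Fix $x_0\in G$. Choose these $V_j$ so small that every line of $V_j$ meets all the open sets that the claim attaches to $y_j$. Let $x$ be any point near $x_0$, so that $x^*$ meets each $V_j$. The lines through $x$ foliate the complement of a hyperplane in $X$. By the Kuratowski--Ulam theorem, each $V_j\cap x^*$ therefore contains a line $y$ for which $G\cap y$ is dense in $A\cap y$. These lines are good by the claim, and so $x$ is good by the dual claim. Thus all points near any point of $G$ are good. By the claim again, all lines near any line of $H$ are good. Restricting to a small box around an incident pair from $G\times H$ proves the first assertion.

Now let $\hat k=\R$. Suppose that $M$ has regularity $t$ near every point of $G$, as it does for $t=0$. Given $y_0\in H$, take the points $x_j$ as in the claim. Let $\chi\geq0$ be smooth, positive at the $x_j$, and supported in small neighbourhoods of them. By Lemma~\ref{lem:xray}(1), the continuous matrix function $P=\mathcal X(\chi M)$ has regularity $t+\frac12$. Near $y_0$ we have $\ker P(y)\supseteq N(y)$. Equality holds at $y_0$, and hence nearby. By \eqref{eq:kernel} and Lemma~\ref{lem:xray}(3), $N$ has regularity $t+\frac12$ near $y_0$. The dual argument, with $\mathcal X^*$, shows that $M$ has regularity $t+1$ near every point of $G$. By induction and the Sobolev embedding theorem, $M$ is $C^d$ near every point of $G$.
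\end{proof}

Differentiating along lines gives rational dependence on their direction. We know this device from Timorin's work on maps that take lines into hyperplanes \cite{Timorin}.

\begin{lemma}\label{lem:rational}
Every orthogonal pair over $\R$ has an enlargement consisting of rational maps.
\end{lemma}

\begin{proof}
Take $(M,N)$ as in Lemma~\ref{lem:regular}. Let $\xi=\partial_s+a\cdot\partial_z$ be differentiation along the line $y=(a,b)$. For $x\in y$ and $j\leq d$, let $J_j(x,y)$ be the span of the columns of the matrices $\xi^iM(x)$ with $i\leq j$. Then $M(x)\subseteq J_j(x,y)\subseteq N(y)^\perp$.

Restrict to an open subset of $Z$ on which each $J_j$ has constant dimension. There $J_j=J_{j+1}$ for some $j<d$, so $J_j$ is locally constant along each line. Hence, on a sub-box $(A_1,B_1)$, it is a continuous function $J(y)$ of $y$ alone.

For fixed $x\in A_1$, the space $J(y)$ with $y\in x^*\cap B_1$ is spanned by vectors that are polynomials of degree at most $d$ in $a$. So $J$ is rational of bounded degree on each $x^*\cap B_1$. Choose $y_0\in B_1$ and two points of $A_1\cap y_0$, with first coordinates $s_1\neq s_2$. Near $y_0$ use the linear coordinates $(b+s_1a,\,b+s_2a)$ on $Y$. Fixing either coordinate confines $y$ to a set $x^*$ with $x\in A_1$. By Lemma~\ref{lem:separate}, applied to the entries in turn, $J$ is rational and without poles on a non-empty open set $B_2\subseteq B_1$.

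Put $N'=J^\perp$. For $x\in A_1$ on a line of $B_2$, put $M'(x)=\bigcap\{J(y):y\in x^*\cap B_2\}$, which contains $M(x)$. Near a point where $\dim M'$ is least, $M'(s,z)$ is the intersection of the spaces $J(a,z-sa)$ for a fixed finite set of directions $a$. So $M'$ is rational there, and $(M',N')$ is the required enlargement on a sub-box.
\end{proof}

This yields our obstruction to similarity.

\begin{prop}\label{prop:algebraic}
Let $G\times H$ be a rectangle with comeagre sides, and let $u\colon G\to\R^d$ and $v\colon H\to\R^d$ be continuous. Suppose that $\ip uv$ does not vanish identically on any product of non-empty relatively open subsets of $G$ and $H$. Let $C\subseteq\R^n$ be such that $\ip{u(x)}{v(y)}=0$ whenever $p(x,y)\in C$. Then some non-zero polynomial vanishes on all points of $C$ near $0$.
\end{prop}

\begin{proof}
Choose a sub-box $(A,B)$ and polynomial maps $f_1,\dots,f_r\colon X\to\R^d$ and $g_1,\dots,g_t\colon Y\to\R^d$ such that
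\[
u(x)\in\operatorname{span}\{f_i(x):i\leq r\},\qquad v(y)\in\operatorname{span}\{g_j(y):j\leq t\}
\]
for comeagre many $x\in A$ and $y\in B$. Constant maps show that this is possible. Make the choice so that $r+t$ is least.

Suppose that $M$ is a rational map into subspaces, and that $u(x)\in M(x)$ for comeagre many $x$ in a non-empty open subset of $A$. Then $f_i(x)\in M(x)$ identically, for every $i$. Otherwise, over the field $\R(x)$, the span of the $f_i$ would meet $M$ in a space of dimension less than $r$, and a polynomial basis of that space would contradict minimality. The same applies to $v$ and the $g_j$.

The set $p(A\times B)$ is a neighbourhood of $0$. Let $\lambda\in C$ belong to it. The maps $u$ and $v$ are non-zero on comeagre sets. After the translation $b\mapsto b+\lambda$, the spaces $\R u(x)$ and $\R v(y)$ form an orthogonal pair on some box. Lemma~\ref{lem:rational} and the previous paragraph show that every polynomial $\ip{f_i(x)}{g_j(y)}$ vanishes on a non-empty open part of the irreducible variety $\{p=\lambda\}$, and hence on all of it.

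One of these polynomials is non-zero, since $\ip uv$ does not vanish identically. Write it in the coordinates $(s,a,b,p)$, as a polynomial in $s,a,b$ whose coefficients are polynomials in $p$. Any non-zero coefficient vanishes on $C\cap p(A\times B)$.
\end{proof}

\section{Arbitrary substitutions}

In this section $S\subseteq\R^n$ is regular open, and $\Gamma_S$ is similar to a semialgebraic graph. We first describe $\Gamma_S$ by signs of inner products, using as few dimensions as possible.

\begin{definition}
A \emph{pair of dimension $d$} on a rectangle $D\times E$ consists of maps $u\colon D\to F^d$ and $v\colon E\to F^d$, where $F$ is an ordered field. Its \emph{sign pattern} sends $(x,y)$ to the sign of $\ip{u(x)}{v(y)}$ in $\{-,0,+\}$. The pair is \emph{irreducible} if there is no subrectangle on which a pair of smaller dimension, over any ordered field, has the same sign pattern.

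An irreducible pair of dimension $d\geq1$ on $G\times E$ is \emph{prepared} if $G$ is comeagre, $E$ is countable, and there are real closed fields $K\subseteq K^*$, with $K$ countable, such that $u\colon G\to(K^*)^d$, $v\colon E\to K^d$ and the following hold.
\begin{enumerate}
\item[(a)] For each $w\in K^d$, the sign of $\ip{u(x)}w$ is locally constant on $G$.
\item[(b)] For $g\in\GL_d(K)$ and $c\in K_{>0}$, whether $gu(x)$ is $c$-round does not depend on $x\in G$.
\end{enumerate}
\end{definition}

If, on some subrectangle, the values of $u$ or the values of $v$ lie in a hyperplane, then $(u,v)$ is not irreducible. Irreducibility passes to subrectangles. So does being prepared, provided that the first side stays comeagre.

We say that finitely many pairs \emph{determine} $\Gamma_S$ on a rectangle if membership in $\Gamma_S$ is there a function of their sign patterns.

\begin{lemma}\label{lem:prepare}
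On some rectangle, $\Gamma_S$ is determined by finitely many prepared pairs.
\end{lemma}

\begin{proof}
A polynomial in $\varphi_0(x)$ and $\varphi_1(y)$ is an inner product of a function of $x$ with a function of $y$. So finitely many pairs determine $\Gamma_S$ on $X\times Y$. Among all rectangles $D\times E$ and all families $(u_i,v_i)_{i\leq\ell}$ that determine $\Gamma_S$ on them, choose one of least total dimension. Call its box $(A,B)$, and drop the pairs of dimension $0$. We may assume that $D$ and $E$ are countable and that all values lie in one countable real closed field $K$. By minimality, any family with the same dimensions that determines $\Gamma_S$ on a rectangle consists of irreducible pairs.

Write $u=(u_i)_{i\leq\ell}$, and let $\mathcal T$ be the compact space of complete types over $K$ of tuples of this length. We view $\mathcal T$ as a closed subset of $2^\omega$. The closure of $\{(x,\operatorname{tp}(u(x))):x\in D\}$ in $A\times\mathcal T$ has a non-empty section above each $x\in A$. Take the lexicographically least type in that section. This choice is Borel, so it is continuous on a comeagre set $G\subseteq A$. Realize the chosen types by tuples $u^*(x)$ in a real closed field $K^*\supseteq K$. If a formula over $K$ holds of $u^*(x)$, then it holds of $u^*(x')$ for all $x'\in G$ near $x$. It also holds of $u(x')$ for points $x'\in D$ arbitrarily close to $x$. Define $v^*$ on a comeagre set $H\subseteq B$ in the same way.

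Since $\partial S$ is nowhere dense, we may assume that $p(x,y)\notin\partial S$ on $G\times E$ and on $D\times H$. Near such pairs, membership in $\Gamma_S$ is constant. Hence the pairs $(u_i^*,v_i)$ determine $\Gamma_S$ on $G\times E$, and the pairs $(u_i,v_i^*)$ determine it on $D\times H$. All of them are therefore irreducible. Condition (a) holds for $(u_i^*,v_i)$, and it remains to arrange (b).

Fix $i$, $g$ and $c$. Call $x\in G$ \emph{round} if $gu_i^*(x)$ is $c$-round, and call $y\in H$ \emph{round} if $(g^{-1})^Tv_i^*(y)$ is $c$-round. These conditions are relatively closed. There are only countably many triples $(i,g,c)$, so we may assume that they are also relatively open.

Let $V\subseteq B$ be open, with all lines of $H\cap V$ round. We claim that every $x\in G$ lying on a line of $V$ is round. If not, there is a unit vector $w$ over $K$ such that
\[
|\ip{gu_i^*(x)}w|\leq\|gu_i^*(x)\|/c .
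\]
The same inequality then holds for $gu_i(x')$, for all $x'$ in a set $D'\subseteq D$ that is dense in a neighbourhood of $x$. Let $x'\in D'$ and $y\in H\cap V$. Projecting $gu_i(x')$ orthogonally onto $w^\perp$ changes its inner product with $(g^{-1})^Tv_i^*(y)$ by at most
\[
\|gu_i(x')\|\,\|(g^{-1})^Tv_i^*(y)\|/c .
\]
Since $y$ is round, the sign does not change. This contradicts the irreducibility of $(u_i,v_i^*)$ and proves the claim. The dual claim follows in the same way from the irreducibility of $(u_i^*,v_i)$.

Fix $x_0\in A$. Let $A'$ be a non-empty open set of points of $A$ that are joined to $x_0$ by lines of $B$. If $x\in G\cap A'$ is round, then so are all points of $G$ in a neighbourhood of $x$. Given $x'\in G\cap A'$, apply the two claims alternately, along the path from $x$ to $x_0$ and on to $x'$. They show that $x'$ is round. So (b) holds, for all $i$, on a sub-box with first side $A'$.
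\end{proof}

The next lemma removes the infinitesimals. It is here that we use the connectedness of the real line.

\begin{lemma}\label{lem:real}
Let $(u,v)$ be a prepared pair of dimension $d$. On some subrectangle $G\times E$ with $G$ comeagre, it has the sign pattern of a pair $(\bar u,\bar v)$ over $\R$ with the following properties: $\bar u$ is continuous, its values on each non-empty relatively open subset of $G$ span $\R^d$, and the values of $\bar v$ are unit vectors.
\end{lemma}

\begin{proof}
We keep the names $(A,B)$ and $G\times E$ as we shrink the rectangle. By irreducibility and (a), $\ip{u(x)}w\neq0$ for all $x\in G$ and all non-zero $w\in K^d$. The zero set of $v$ is nowhere dense, and we discard it. If $d=1$, we replace $u$ and $v$ by their signs. Assume from now on that $d\geq2$.

\smallskip\noindent\emph{Step 1: passing to a field over which nothing is round.}
By (b), the set $I$ of Lemma~\ref{lem:round} is the same for all $u(x)$. By that lemma,
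\[
O^*=\{\alpha\in K^*:|\alpha|<c\text{ for all }c\in I\}
\]
is a convex subring of $K^*$, equal to $K^*$ if $I$ is empty. Let $\nu$ be its valuation. Let $k^*$ and $k\subseteq k^*$ be the residue fields of $O^*$ and of $O=O^*\cap K$. Both are real closed, and $k$ is countable.

Given $c\in I$, choose $g$ such that all $gu(x)$ are $\sqrt c$-round. For non-zero $w\in K^d$, the value $|\ip{u(x)}w|$ is then at most $\|gu(x)\|\,\|(g^{-1})^Tw\|$, and larger than this divided by $\sqrt c$. Hence
\[
\left|\frac{\ip{u(x)}w\,\ip{u(x')}{w'}}{\ip{u(x)}{w'}\,\ip{u(x')}w}\right|<c
\]
for all $x,x'\in G$ and all non-zero $w,w'\in K^d$. So these quotients are units of $O^*$. Rescale each $u(x)$ by a positive element so that its first coordinate is $\pm1$. Then $\nu(w):=\nu(\ip{u(x)}w)$ does not depend on $x$.

Vectors whose values lie in distinct cosets of $\nu(K^\times)$ are linearly independent, so at most $d$ cosets occur. On a subrectangle, all $\nu(v(y))$ lie in the same coset. Rescale each $v(y)$ by a positive element of $K$, and all $u(x)$ by one positive element of $K^*$, so that $\nu(v(y))=0$ for every $y\in E$.

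Choose $w_1,\dots,w_r\in K^d$ representing a basis of the $k$-vector space
\[
\{w:\nu(w)\geq0\}/\{w:\nu(w)>0\}.
\]
They are independent over $K$, so $r\leq d$. Let $v'(y)\in k^r$ list the coordinates of the class of $v(y)$. Let $u'(x)\in(k^*)^r$ list the residues of the $\ip{u(x)}{w_j}$. Then $\ip{u'(x)}{v'(y)}$ is the residue of the unit $\ip{u(x)}{v(y)}$. So $(u',v')$ has the same sign pattern as $(u,v)$, and $r=d$ by irreducibility. In the same way, $u'$ inherits (a) over $k$.

Let $g\in\GL_d(K)$ have the rows $w_j$. For positive $c\in O$, the vector $gu(x)$ is not $c$-round. Taking residues of a witnessing unit vector shows that $u'(x)$ is not $c$-round over $k$ for any $c\in k_{>0}$.

\smallskip\noindent\emph{Step 2: passing to the completion.}
Rescale so that $\max_j|u'_j(x)|=1$, and put $\bar v=v'/\|v'\|$. Embed $k^*$ and $\hat k$, over $k$, in a common real closed field. Let $F$ be the residue field of the convex hull of $k$ in that field. Then $\hat k\subseteq F$, and $k$ is cofinal in $F$. Let $\bar u(x)\in F^d$ be the residue of $u'(x)$, which is non-zero. For $w\in\hat k^d$ put
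\[
|w|_x=|\ip{\bar u(x)}w|\leq d\|w\|,\qquad W_x=\{w\in\hat k^d:|w|_x=0\}.
\]
By Step 1 and Lemma~\ref{lem:norm}, $W_x\neq0$.

For $w\in k^d$ and $\delta\in k$, whether $|\ip{u'(x)}w|>\delta\max_j|u'_j(x)|$ is decided by the signs of finitely many linear forms over $k$. So it is locally constant in $x$. Since $k$ is dense in $\hat k$ and $k_{>0}$ is coinitial in $F_{>0}$, it follows that
\begin{equation}\label{eq:open}
\{(x,w):|w|_x>\delta\}\text{ and }\{(x,w):|w|_x<\delta\}\text{ are open in }G\times\hat k^d .
\end{equation}

We claim that for every non-empty open $U\subseteq A$,
\begin{equation}\label{eq:nondeg}
\bigcap_{x\in G\cap U}W_x=0 .
\end{equation}
Choose $U$ so that this intersection $W$ has the largest possible dimension. It is then unchanged when $U$ shrinks. As $W\neq\hat k^d$, irreducibility shows that $\{y\in E:\bar v(y)\in W\}$ is nowhere dense. For each of the other $y\in E$, the set of $x\in G\cap U$ with $\bar v(y)\in W_x$ is relatively closed and has empty interior. Discarding these sets leaves a subrectangle on which $\ip{\bar u}{\bar v}$ has no zeros. There $(\bar u,\bar v)$ has the sign pattern of $(u,v)$. Since $\bar u\perp W$, irreducibility gives $W=0$, as claimed. We may now assume that $(\bar u,\bar v)$ has the sign pattern of $(u,v)$ on all of $G\times E$.

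If $k$ is archimedean, then $F=\hat k=\R$. In this case $\bar u$ is continuous by (a) and \eqref{eq:open}, and \eqref{eq:nondeg} is the spanning property, so we are done.

\smallskip\noindent\emph{Step 3: the field $k$ is archimedean.}
Suppose that it is not. We first show that, after a meagre set is discarded, every $x\in G$ admits an $\varepsilon\in k_{>0}$ with this property: for each $\delta\in k_{>0}$ and all $x'\in G$ close enough to $x$,
\begin{equation}\label{eq:uniform}
|w|_{x'}\geq\varepsilon|w|_x-\delta\qquad\text{whenever }\|w\|\leq1 .
\end{equation}
For a coordinate subspace $L\subseteq\hat k^d$ and $\varepsilon_0\in k_{>0}$, the set of $x$ with $|w|_x\geq\varepsilon_0\|w\|$ on $L$ is relatively closed by \eqref{eq:open}. We may assume that all these sets are relatively open. Given $x$, choose $L$ complementary to $W_x$, and take $\varepsilon_0$ from Lemma~\ref{lem:norm}. For $\|w\|\leq1$ write $w=w'+w''$, with $w'\in L$ and $w''\in W_x$. The vectors $w''$ form a bounded set. Applying \eqref{eq:open} to a basis of $W_x$ gives $|w''|_{x'}\leq\delta$ for all of them, once $x'$ is close to $x$. Also $|w'|_{x'}\geq\varepsilon_0\|w'\|\geq\varepsilon_0|w|_x/d$. This proves \eqref{eq:uniform}.

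Next we show that for every $y\in B$,
\[
N(y):=\bigcap_{x\in G\cap y}W_x\neq0 .
\]
Otherwise there are finitely many $x_j\in G\cap y$ with $\bigcap_jW_{x_j}=0$. By Lemma~\ref{lem:norm}, there is $\varepsilon_1\in k_{>0}$ such that $\max_j|w|_{x_j}\geq\varepsilon_1$ for all unit vectors $w$. Take $\varepsilon$ as in \eqref{eq:uniform} for all the $x_j$, and put $\delta=\varepsilon\varepsilon_1/3$. Choose unit vectors $e_j\in W_{x_j}$. Let $U_j\subseteq A$ be a neighbourhood of $x_j$ on which \eqref{eq:uniform} holds and $|e_j|_{x'}<\delta$.

The lines of $B$ that meet every $U_j$ form a neighbourhood of $y$. The finitely many sets $E_j=\{y'\in E:|\bar v(y')|_{x_j}\geq\varepsilon_1\}$ cover $E$. So one of them is dense in a non-empty open subset of that neighbourhood, and $(G\cap U_j)\times E_j$ contains a subrectangle. On it we have $|\ip{\bar u}{\bar v}|\geq2\delta$. Projecting $\bar u$ onto $e_j^\perp$ changes the inner product by less than $\delta$, and so preserves the sign pattern. This contradicts irreducibility. Hence $N(y)\neq0$.

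Put $M(x)=W_x^\perp$. The set of $(x,W)$ with $W\subseteq W_x$ is closed, and $W_x$ is the largest such $W$. So $M$ has the Baire property. Discard a meagre set to make $M$ continuous, which can only enlarge $N$. Then $N$ has the Baire property too, as in the proof of Lemma~\ref{lem:regular}. On a sub-box, $(M,N)$ is therefore an orthogonal pair. Let $(M',N')$ be the enlargement given by Lemma~\ref{lem:regular}. Since $\hat k$ is totally disconnected, the continuous map $M'$ is constant on a ball $U$. Its value is orthogonal to a non-zero space $N'(y)$. That space is contained in $W_x$ for comeagre many $x\in U$, and so for all $x\in G\cap U$ by \eqref{eq:open}. This contradicts \eqref{eq:nondeg}.
\end{proof}

We can now replace the given substitutions by continuous ones.

\begin{prop}\label{prop:canon}
There are a rectangle $G\times H$ with comeagre sides and continuous maps $u\colon G\to\R^d$, $v\colon H\to\R^d$, for some $d$, that satisfy the hypotheses of Proposition~\ref{prop:algebraic} with $C=\partial S$.
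\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:real} in turn to the pairs from Lemma~\ref{lem:prepare}. We obtain real pairs $(\bar u_i,\bar v_i)_{i\leq\ell}$ that determine $\Gamma_S$ on a rectangle $G\times E$ in a box $(A,B)$. For each $y\in B$, choose in a Borel way a cluster point $(v_i(y))_{i\leq\ell}$ of the tuples of unit vectors $(\bar v_i(y'))_{i\leq\ell}$ as $y'\to y$ in $E$. This choice is continuous on a comeagre set $H\subseteq B$. Put $u=\bigotimes_i\bar u_i$ and $v=\bigotimes_iv_i$, so that
\[
\ip{u(x)}{v(y)}=\prod_{i\leq\ell}\ip{\bar u_i(x)}{v_i(y)} .
\]
For fixed $y$, the spanning property in Lemma~\ref{lem:real} shows that each factor is non-zero on a dense relatively open subset of $G$. So the product is as well.

Suppose that the product is non-zero at $(x,y)\in G\times H$. Take $y_m\to y$ in $E$ with $\bar v_i(y_m)\to v_i(y)$ for all $i$. There is a neighbourhood $U\subseteq A$ of $x$ such that, for large $m$, the sign of each $\ip{\bar u_i(\cdot)}{\bar v_i(y_m)}$ is constant on $G\cap U$. Hence $p(G\cap U,y_m)$ is either contained in $S$ or disjoint from $S$. For large $m$, this set is dense in a neighbourhood of $p(x,y)$. Since $S$ is regular open, every neighbourhood of a point of $\partial S$ meets both $S$ and the complement of its closure. Therefore $p(x,y)\notin\partial S$.
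\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Propositions~\ref{prop:canon} and~\ref{prop:algebraic} give the first assertion at the point $0$. Translating $S$ changes $\Gamma_S$ only by a substitution in $b$, so the assertion holds at every point.

If $S$ is bounded, compactness gives one non-zero polynomial $q$ that vanishes on $\partial S$. The set $\{q\neq0\}$ has finitely many connected components. Each is semialgebraic, and each is contained in $S$ or disjoint from it. So $S\cap\{q\neq0\}$ is semialgebraic, and $S$ is the interior of its closure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $C\subseteq\R^m$ be non-empty, closed and definable in $\mathcal R$. The set
\[
U=\{(\lambda,t)\in\R^m\times\R:t<\operatorname{dist}(\lambda,C)\}
\]
is definable and regular open. Let $S$ be its image under a semialgebraic homeomorphism from $\R^{m+1}$ onto $(-1,1)^{m+1}$. Then $S$ is definable, bounded and regular open. The graph $\Gamma_S$ is definable in $\mathcal R$, so it is similar to a semialgebraic graph by local trace definability and quantifier elimination. By Theorem~\ref{thm:graph}, $S$ is semialgebraic. Hence so are $U$ and $C=\{\lambda:(\lambda,0)\notin U\}$.

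If $\mathcal R$ is o-minimal, cell decomposition shows that every definable set is a Boolean combination of closed definable sets.
\end{proof}

\begin{remark}
One may ask for the same rigidity over an arbitrary o-minimal expansion $\mathcal S$ of the real field. If $\mathcal R$ is locally trace definable in a model of the theory of $\mathcal S$, are its closed definable sets definable in $\mathcal S$? Our argument does not decide this, because it depends on writing polynomials as inner products. It also gives no estimate for the size of the finite subgraphs that witness Theorem~\ref{thm:exp}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{APPRS} N. Alon, J. Pach, R. Pinchasi, R. Radoi\v{c}i\'c and M. Sharir, \emph{Crossing patterns of semi-algebraic sets}, J. Combin. Theory Ser. A \textbf{111} (2005), 310--326.

\bibitem{Basu} S. Basu, \emph{Combinatorial complexity in o-minimal geometry}, Proc. Lond. Math. Soc. \textbf{100} (2010), 405--428.

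\bibitem{CS} A. Chernikov and S. Starchenko, \emph{Regularity lemma for distal structures}, J. Eur. Math. Soc. \textbf{20} (2018), 2437--2466.

\bibitem{Forster} J. Forster, \emph{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. \textbf{65} (2002), 612--625.

\bibitem{Jarai} A. J\'arai, \emph{Regularity Properties of Functional Equations in Several Variables}, Springer, 2005.

\bibitem{Natterer} F. Natterer, \emph{The Mathematics of Computerized Tomography}, Teubner and Wiley, 1986.

\bibitem{Palais} R. S. Palais, \emph{Some analogues of Hartogs' theorem in an algebraic setting}, Amer. J. Math. \textbf{100} (1978), 387--405.

\bibitem{Schilhan} J. Schilhan, \emph{Transcendence degrees over mutually generic extensions}, arXiv preprint, December 2025.

\bibitem{Taylor} M. E. Taylor, \emph{Pseudodifferential Operators and Nonlinear PDE}, Birkh\"auser, 1991.

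\bibitem{Timorin} V. Timorin, \emph{Planarizations and maps taking lines to linear webs of conics}, Math. Res. Lett. \textbf{19} (2012), 899--907.

\bibitem{W0} E. Walsberg, \emph{Notes on trace equivalence}, arXiv:2101.12194.

\bibitem{W1} E. Walsberg, \emph{Trace definability I: preservation and characterizations}, arXiv:2504.05566.

\bibitem{W2} E. Walsberg, \emph{Trace definability II: model-theoretic linearity}, arXiv:2605.12323.

\bibitem{W3} E. Walsberg, \emph{Trace definability III: infinite dimensional space over a model of $T$}, arXiv:2605.12337.

\bibitem{Wilkie} A. J. Wilkie, \emph{Model completeness results for expansions of the ordered field of real numbers by restricted Pfaffian functions and the exponential function}, J. Amer. Math. Soc. \textbf{9} (1996), 1051--1094.

\end{thebibliography}

\end{document}
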